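\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\e}{\mathrm e}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}
\title[Transseries expansions without quasianalytic classes]
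{Transseries expansions of o-minimal germs without quasianalytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be any polynomially bounded o-minimal expansion of the real field
which defines the restricted exponential. We embed the Hardy field of
$\cR_{\exp}$ into the field $\T$ of transseries, as an ordered differential
exponential field. This follows from a characterization, by growth conditions
alone, of the Hardy fields containing $\R(x)$ which embed into $\T$. We show
that in this generality no truncation closed embedding need exist. We also give
a negative answer to a question of Aschenbrenner, van den Dries and van der
Hoeven on extending embeddings to Pfaffian closures.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cR$ be a polynomially bounded o-minimal expansion of the real field which
defines $\exp\restriction[0,1]$. Its expansion $\cR_{\exp}$ by the full
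exponential is o-minimal \cite{DS00}, and one would like to expand the germs in
its Hardy field $\cH(\cR_{\exp})$ as transseries. For $\cR=\R_{\an}$ this was
done in \cite{DMM97}. Rolin, Servi and Speissegger \cite{RSS24} treat the
structures generated by a generalized quasianalytic class which is either
$\an^*$, or natural and truncation closed. Starting from the power series which
such a class attaches to its functions, they build an explicit truncation closed
differential embedding of $\cH(\cR_{\exp})$ into the field $\T$ of transseries.
Freni \cite{Fre24} obtains truncation closed embeddings into Hahn fields under a
related hypothesis on $\cR$, without reference to derivations. For abstract
Hardy fields, Aschenbrenner, van den Dries and van der Hoeven construct
embeddings into the surreal numbers \cite{ADH19}, and they extend embeddings
into $\T$ along differentially algebraic extensions \cite[Section 13]{ADH24}.

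Our Main Theorem (Section \ref{sec:main}) makes no assumption on how $\cR$ is
generated: for \emph{every} $\cR$ as above, $\cH(\cR_{\exp})$ embeds into $\T$
as an ordered differential exponential field. It rests on the Embedding Theorem
\ref{thm:embedding}, which does not involve o-minimality. Call a Hardy field
\emph{confined} if its infinite germs all lie between one iterate of $\log$ and
one iterate of $\exp$. Then a Hardy field containing $\R(x)$ embeds into $\T$ if
and only if it is the union of an increasing sequence of confined Hardy fields.
In particular, those of finite rank embed. Some condition on growth is needed
even for o-minimal germs, since there are transexponential o-minimal structures
\cite{CKP26}.

Two further questions arise.
\begin{enumerate}
\item Can the embedding of $\cH(\cR_{\exp})$ always be chosen truncation closed,
as it is in \cite{RSS24}?
\item Does every embedding into $\T$ of the Hardy field of an o-minimal
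structure extend to the Hardy field of its Pfaffian closure? This is asked in
\cite[Section 13]{ADH24}.
\end{enumerate}
Both answers are negative (Theorems \ref{thm:notrunc} and \ref{thm:pfaff}).
However, all truncations are realized by germs in a larger Hardy field, so our
embedding still gives asymptotic expansions of transfinite length. Moreover, the
full conclusion of \cite{RSS24} holds for every truncation closed class, natural
or not (Proposition \ref{prop:natural}).

Our embeddings are not explicit. We keep the hypothesis of \cite{RSS24} on the
restricted exponential, and we do not decide whether the Hardy field of the
Pfaffian closure of $\cR$ always admits some embedding into $\T$.

The main difficulty is that $\T$ is not spherically complete. A transfinite
construction must stay at bounded logarithmic depth, although each differential
equation solved along the way may call for a new logarithm. We therefore work in
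spherically complete sub\emph{rings} of $\T$ in which the deepest logarithm
occurs polynomially. The Lifting Lemma \ref{lem:lifting} produces embeddings
into such rings. It adapts the ideas of MacLane's key polynomials \cite{Mac36}
and of Kaplansky's theory \cite{Kap42} to the monotone valued differential
fields of \cite{Sca00} and \cite[Chapters 6--8]{ADH17}. We apply it once for
each exponential level, at the cost of finitely many logarithms each time.

Section \ref{sec:prelim} collects facts on germs and transseries. The Lifting
Lemma and the Embedding Theorem are proved in Section \ref{sec:embed}, and the
Main Theorem in Section \ref{sec:main}. Section \ref{sec:appl} answers the two
questions.

\section{Germs and transseries}\label{sec:prelim}

\begin{notation}
In an ordered field containing $\R$, the symbols $\preceq,\prec,\asymp,\sim$
refer to the natural valuation, and \emph{infinite} means larger than $\R$. We
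put $f^\dagger=f'/f$. The iterates of $\log$ and $\exp$, as germs at $+\infty$
or as transseries, are written $\ell_n$ and $\exp_n$, with $\ell_0=\exp_0=x$.
All Hardy fields are assumed to contain $\R(x)$. An \emph{embedding} of ordered
differential fields preserves order and derivation. If both constant fields are
$\R$, it is the identity on $\R$.
\end{notation}

\subsection{Transseries}
We use the construction of \cite{DMM01}. Starting from $E_{-1}=\R$ and
$A_{-1}=\R\log x$, one forms the Hahn fields $E_{m+1}=E_m((\exp A_m))$, and
$A_{m+1}$ consists of the series $\sum_{a>0}f_a\e^a$ in $E_{m+1}$. The monomials
of $E_m$ ($m\ge0$) are the $x^r\e^a$ with $r\in\R$ and $a\in E_{m-1}$ purely
infinite, that is, with all monomials $\succ1$. Put
\[
\T_n=E_{2n}\circ\ell_n=\R((G_n)),\qquad R_n=\R[\ell_{n+1}]((G_n))\subseteq\T_{n+1}.
\]
Then $\T$ is the increasing union of the differential fields $\T_n$. Each of
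$\exp\T_n$, $\T_n\circ\exp$ and $\T_n\circ\log$ is contained in $\T_{n+1}$. The
field $\T_n$ contains $\ell_0,\dots,\ell_n$, and each of its infinite elements
lies between a positive power of $\ell_n$ and $\exp_{n+1}$.

\subsection{Levels}
By an \emph{$H$-field} we mean here an ordered differential field with constant
field $\R$ in which infinite elements have positive derivative, and $f\preceq1$
implies $f'\prec1$. Hardy fields and $\T$ are examples. In an $H$-field $L$
define, for $j\geq0$,
\[
\cO_{-1}=\{f:f\prec1\},\qquad U_j=\{f\ne0:f^\dagger\in\cO_{j-1}\},\qquad
\cO_j=\text{convex hull of }U_j.
\]
The map $f\mapsto f^\dagger$ induces a weakly increasing homomorphism
$L^{>0}\to L/\cO_{j-1}$. Hence $\cO_0\subseteq\cO_1\subseteq\cdots$ are convex
valuation rings with unit groups $U_j$, and for $f>0$,
\begin{equation}\label{eq:level}
f>\cO_j\iff f^\dagger>\cO_{j-1}.
\end{equation}
So embeddings preserve and reflect membership in $\cO_j$. By induction,
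$\exp_j\in\cO_j$ and $\exp_{j+1}>\cO_j$, for germs as well as for transseries.

For $X\subseteq\T$, let $X^j$ be the set of elements of $X$ whose monomials all
lie in $U_j$.

\begin{lem}\label{lem:monomials}
If $\fm\in G_n\cap U_{j+1}$ and $j\ge0$, then $\fm^\dagger\in\T_n^j$.
Consequently the projection $\T\to\T^j$ which deletes the monomials outside
$U_j$ commutes with the derivation.
\end{lem}
\begin{proof}
We use induction on $m$ with $\fm\in E_m\circ\ell_n$. Write $\fm=\ell_n^r\e^a$
with $a\in E_{m-1}\circ\ell_n$ purely infinite. As $\ell_n^\dagger$ is a
monomial in $U_0$, we have $a'\in\cO_j$. Then $a\in\cO_j$, because either
$a\in\cO_0$ or $a^\dagger\succeq1$. So each monomial $\fn$ of $a$ lies in $U_j$,
and $\fn'=\fn\fn^\dagger\in\T_n^j$ by induction. This gives the first assertion.
It follows that, for every monomial $\fm$, the monomials of $\fm'$ lie in $U_j$
exactly when $\fm$ does.
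\end{proof}

\subsection{Confined Hardy fields}
Every Hardy field lies in a maximal one, which is real closed and closed under
$\exp$ and $\log$. Two infinite germs are \emph{comparable} if each is bounded
by a power of the other.

\begin{defn}
A Hardy field $H$ is \emph{confined} if there is $n$ such that
$\ell_n\le f\le\exp_n$ for all infinite $f\in H$. It has \emph{depth $d$} if it
has a smallest comparability class and the germs in this class are comparable
to $\ell_d$.
\end{defn}

We use l'H\^opital's rule, valid in Hardy fields and in $\T$: for nonzero
$f,g\not\asymp1$, we have $f\sim g$ if and only if $f'\sim g'$.

\begin{fact}[{\cite{Ros83}; see \cite[Section 9.2]{ADH17}}]\label{fact:ros}
Let $H$ be a Hardy field and $t\in H$ be infinite. If $t$ is not in a smallest
comparability class of $H$, then $g\sim\log t$ for some $g\in H$. If it is, then
for every nonzero $s\not\asymp t^\dagger$ in $H$ there is $g\not\asymp1$ in $H$
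with $g'\sim s$.
\end{fact}

\begin{rem}\label{rem:newlog}
Let $H$ have depth $d$ and let $\lambda\sim\ell_{d+1}$. A nonzero polynomial
$\sum f_i\lambda^i$ over $H$ is $\sim f_k\lambda^k$, where $k$ is the largest
index for which $f_k$ is $\preceq$-maximal. So if $\lambda'\in H$, then
$H(\lambda)$ has depth $d+1$, and it is confined if $H$ is. The same computation
holds in $\T$. Hence, if $\ell_0,\dots,\ell_d\in H$, an embedding $H\to\T$
fixing these germs extends to an embedding of $H(\ell_{d+1})$ fixing
$\ell_{d+1}$.
\end{rem}

\begin{lem}\label{lem:addlogs}
If $H$ is confined, then for all sufficiently large $D$ the Hardy field
$H(\ell_1,\dots,\ell_D)$ is confined and has depth $D$.
\end{lem}
\begin{proof}
Put $g_0=x$. As long as $g_k$ is not in a smallest class, choose $g_{k+1}\in H$
with $g_{k+1}\sim\log g_k$. Since $g_k\sim\ell_k$, this stops at some $g_d$, and
$H$ has depth $d$. Put $\lambda=\log g_d$. Inside a maximal Hardy field, let
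$H_1\supseteq H$ be a Hardy field maximal subject to having as value group the
divisible hull of that of $H$. It is real closed.

We claim that $y'\in H_1$ implies $y\in H_1+\R\lambda$. If $y\notin H_1$, then
$H_1(y)$ has a larger value group. Factoring polynomials over $H_1$, we find
$h\in H_1$ such that $y-h$ has a new value. Fact \ref{fact:ros}, applied to
$(y-h)'$, then gives $y-h\sim c\lambda$ with $c\in\R^\times$. If also
$y-c\lambda\notin H_1$, then likewise $y-c\lambda-h_1\sim c_1\lambda$. So
$h-h_1\sim c_1\lambda$, which is impossible in depth $d$. This proves the claim.

In particular $\log g_k\in H_1(\lambda)$, and $H_1$ contains the logarithms of
its positive elements $\asymp1$. Repeating the construction with $H_1(\lambda)$
in place of $H$, we get a confined field $H_2\supseteq H_1(\lambda)$ of depth
$d+1$ with this last property. From $\ell_{k+1}=\log g_k+\log(\ell_k/g_k)$ we
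obtain successively $\ell_1,\dots,\ell_{d+1}\in H_2$. Now apply Remark
\ref{rem:newlog} to $H_2$.
\end{proof}

\section{Embeddings of valued differential fields}\label{sec:embed}

\subsection{Monotone rings}
Let $\Gamma$ be an ordered abelian group. A \emph{monotone ring} is a
differential domain $R\supseteq\Q$ with a valuation
$v:R\setminus\{0\}\to\Gamma$, trivial on $\Q$, such that $v(f')\geq v(f)$ for
all $f$; here $v(0)=\infty$. Its graded ring $\gr R$ is the direct sum of the
groups $\gr_\gamma R=R_{\ge\gamma}/R_{>\gamma}$. It is a domain and inherits a
degree preserving derivation. We write $[f]$ for the initial form of $f$, with
$[0]=0$. We call $R$ \emph{spherically complete} if every nonempty chain of
balls $b+R_{\geq\gamma}$ has a common point.

In this subsection and the next, $L$ is a monotone field and $R$ is a
spherically complete monotone ring, both with values in $\Gamma$. We fix an
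injective, degree preserving differential ring homomorphism
$\iota:\gr L\to\gr R$ which is \emph{admissible}: every nonzero linear
differential operator with coefficients in $\iota(\gr_0L)$ maps every
$\gr_\gamma R$ onto itself. For a multi-index $\bi$ we write
$Y^{\bi}=Y^{i_0}(Y')^{i_1}\cdots$ and $|\bi|=\sum i_k$.

\begin{lem}[Hensel]\label{lem:hensel}
Let $F=\sum c_{\bi}Y^{\bi}\in R\{Y\}$ and $\gamma\in\Gamma$. Suppose that
$[c_{\bi}]\in\iota(\gr L)$ for $|\bi|=1$, that
$\beta:=\min_{|\bi|=1}vc_{\bi}$ is finite, and that
\[
vc_0\geq\beta+\gamma,\qquad vc_{\bi}+|\bi|\gamma>\beta+\gamma\quad(|\bi|\ge2).
\]
Then $F$ has a zero in $R_{\ge\gamma}$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the linear part of $F$. By admissibility it induces surjections
$\gr_\delta R\to\gr_{\beta+\delta}R$. For $z,h\in R_{\geq\gamma}$ with $h\ne0$,
we have $vF(z)\ge\beta+\gamma$ and
\[
v\bigl(F(z+h)-F(z)-\Lambda h\bigr)>\beta+vh.
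\]
Suppose there is no zero, and put $B_z=z+R_{\geq vF(z)-\beta}$ for
$z\in R_{\ge\gamma}$. If $z_1\in B_z$, then $vF(z_1)\geq vF(z)$, so
$B_{z_1}\subseteq B_z$. By surjectivity we can choose $z_1\in B_z$ with
$vF(z_1)>vF(z)$, and then $z\notin B_{z_1}$. Taking for $z$ a common point of a
maximal chain of these balls gives a contradiction.
\end{proof}

\subsection{Lifting}

\begin{lem}[Lifting]\label{lem:lifting}
Let $K$ be a differential subfield of $L$. Every differential ring homomorphism
$\phi:K\to R$ with $[\phi f]=\iota[f]$ for all $f$ extends to a differential
ring homomorphism $L\to R$ with the same property.
\end{lem}
\begin{proof}
Fix $a\in L$. We evaluate $Q\in K\{Y\}$ at $b\in R$ by applying $\phi$ to its
coefficients, and say that $b$ \emph{matches} $Q$ if $[Q(b)]=\iota[Q(a)]$.
Suppose some $b$ matches every $Q$. Then $Q(a)\mapsto Q(b)$ is a well defined
extension of $\phi$ to $K\{a\}$. Each nonzero $u$ in its image is invertible, by
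Lemma \ref{lem:hensel} applied to $uY-1$, so it extends to the fraction field.
By Zorn's Lemma it therefore suffices to find such a $b$. Assume there is none.

\emph{Step 1: approximations.} Write $Q(Y+Z)=\sum Q_{\bi}(Y)Z^{\bi}$ and put
\[
w_\gamma(Q)=\min_{\bi}\bigl(vQ_{\bi}(a)+|\bi|\gamma\bigr)\qquad(\gamma\in\Gamma).
\]
This is the Gauss valuation of $Q(a+Z)$ for which all $Z^{(k)}$ have value
$\gamma$. It is monotone, and its initial forms lie in the differential
polynomial ring $(\gr L)\{Z\}$. As $(Q_{\bi})_{\bj}$ is a positive integer
multiple of $Q_{\bi+\bj}$, we have
$w_\gamma(Q_{\bi})+|\bi|\gamma\geq w_\gamma(Q)$.

For $f\in L$ and $g\in R$, write $f\equiv_\mu g$ if $vf,vg\geq\mu$ and $\iota$
maps the class of $f$ in $\gr_\mu L$ to that of $g$ in $\gr_\mu R$. Call
$b\in R$ \emph{$\gamma$-good} if $Q(a)\equiv_{w_\gamma(Q)}Q(b)$ for all
$Q\neq0$. Such a $b$ is $\gamma'$-good for every $\gamma'\le\gamma$, and it
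matches every $Q$ with $w_\gamma(Q)=vQ(a)$. Moreover $b+z$ is $\gamma$-good
whenever $vz>\gamma$, since then $v(Q_{\bi}(b)z^{\bi})>w_\gamma(Q)$ for
$\bi\ne0$.

Order the pairs $(b,\gamma)$ with $b$ $\gamma$-good by declaring
$(b,\gamma)<(b_1,\gamma_1)$ if $\gamma<\gamma_1$ and $v(b_1-b)>\gamma$. Take a
maximal chain $(b_\rho,\gamma_\rho)$, possibly empty, and let $C\subseteq\Gamma$
be the downward closure of the $\gamma_\rho$. Spherical completeness gives $b$
with $v(b-b_\rho)>\gamma_\rho$ for all $\rho$. This $b$ is $\gamma$-good for all
$\gamma\in C$.

We have $C\ne\Gamma$. Otherwise $b$ would match each $Q$ with $Q(a)\ne0$, as
$w_\gamma(Q)=vQ(a)$ for large $\gamma$. It would also match each $Q\ne0$ with
$Q(a)=0$, as then $vQ(b)>w_\gamma(Q)$ for all $\gamma$, and these values are
cofinal in $\Gamma$.

\emph{Step 2: a key polynomial.} Call $Q$ \emph{settled} if $Q\in K$ or
$w_\gamma(Q)=vQ(a)$ for some $\gamma\in C$. If $Q\neq0$ is settled, then
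$Q(a)\ne0$, the initial form of $Q$ for any $w_\delta$ with $\delta>C$ is
$[Q(a)]$, and every $b_1$ with $v(b_1-b)>C$ matches $Q$. By our assumption there
is an unsettled $P$. Choose it with the triple (order $r$, degree in $Y^{(r)}$,
total degree) lexicographically minimal. All $P_{\bi}$ with $\bi\neq0$ are then
settled, so $\beta=\min_{|\bi|=1}vP_{\bi}(a)$ is finite. Since the $P_{\bi}$
with $|\bi|=1$ are settled,
\begin{equation}\label{eq:quasilinear}
vP_{\bi}(a)+|\bi|\gamma\geq\beta+\gamma\qquad(|\bi|\geq2)
\end{equation}
for all sufficiently large $\gamma\in C$, with strict inequality for $\gamma>C$.

As $P$ is unsettled, $w_\gamma(P)=\beta+\gamma<vP(a)$ for large $\gamma\in C$,
and hence also $vP(b)>\beta+\gamma$. So there is $\delta\in\Gamma$ with
\[
\delta>C,\qquad \mu:=\beta+\delta\le\min\{vP(a),vP(b)\}.
\]
Choose $c\in R$ with $[c]=\iota[P(a)]$. Since $b$ matches the $P_{\bi}$ with
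$\bi\ne0$, Lemma \ref{lem:hensel} applies to $P(b+Y)-c$. It yields $b_1$ with
$v(b_1-b)\geq\delta$ and $P(b_1)=c$.

\emph{Step 3: $b_1$ is $\delta$-good.} As $\iota$ commutes with the derivations,
$P^{(k)}(a)\equiv_\mu P^{(k)}(b_1)$ for all $k$. By \eqref{eq:quasilinear},
$w_\delta(P)=\mu$, and the initial form of $P$ has total degree one in
$Z,Z',\dots$. Each of its successive derivatives involves a new variable. Hence
$w_\delta(P^{(k)})=\mu$ for all $k$, and the initial forms of $P,P',\dots$ are
algebraically independent over $\gr L$.

Let $S=\partial P/\partial Y^{(r)}$, and let $I$ be the leading coefficient of
$P$ in $Y^{(r)}$. Both are settled. For $k\ge1$, $P^{(k)}-SY^{(r+k)}$ has order
less than $r+k$. Given $Q\ne0$, use this to eliminate the $Y^{(r+k)}$, and then
divide repeatedly by $P$. The result is an identity
\[
I^pS^qQ=\sum_{\bj}B^{[\bj]}\,P^{j_0}(P')^{j_1}\cdots
\]
in which the $B^{[\bj]}$ have order at most $r$ and smaller degree in $Y^{(r)}$
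than $P$. So they are settled. By algebraic independence, the $w_\delta$-value
$\nu$ of the sum is the least of the values $vB^{[\bj]}(a)+|\bj|\mu$ of its
terms. The evaluations of each term at $a$ and at $b_1$ are therefore related by
$\equiv_\nu$, and so are those of $I^pS^qQ$. Since $b_1$ matches $I$ and $S$ and
$\gr R$ is a domain, we get $Q(a)\equiv_{w_\delta(Q)}Q(b_1)$.

Thus $(b_1,\delta)$ prolongs the maximal chain, a contradiction.
\end{proof}

\subsection{Linear equations}
The next lemma supplies admissible maps. That one additional logarithm suffices
for linear equations is a familiar phenomenon; compare \cite[Chapter 7]{Hoe06}.

\begin{lem}\label{lem:linear}
Every nonzero linear differential operator over $\T_n^j$ maps $R_n^j$ onto
itself.
\end{lem}
\begin{proof}
Let $\theta=x\,d/dx$, $S_{-1}=\R[\log x]$ and $S_{m+1}=S_m((\exp A_m))$. We show
by induction that nonzero operators in $E_m[\theta]$ are surjective on $S_m$.
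For $m=-1$ these are operators with constant coefficients acting on polynomials.
For the inductive step, value $S_{m+1}$ by minus the leading exponent in $A_m$.
This ring is spherically complete, and
$\theta(f\e^a)=(\theta f+f\theta a)\e^a$ with $\theta a\in E_m$. So it is
monotone, and $\gr E_{m+1}\to\gr S_{m+1}$ is admissible by the inductive
hypothesis. Lemma \ref{lem:hensel} completes the induction.

Composition with $\ell_n$ takes $E_{2n}$ to $\T_n$, $S_{2n}$ to $R_n$, and
$\theta$ to $\ell_0\cdots\ell_n\,d/dx$. Hence nonzero operators over $\T_n$ are
surjective on $R_n$. Now apply the projection of Lemma \ref{lem:monomials},
which is $\T_n^j$-linear.
\end{proof}

\subsection{Embedding}
Call an $H$-field \emph{steep} if $f^\dagger\succeq1$ for all nonzero
$f\not\asymp1$.

\begin{prop}\label{prop:steep}
Let $K\subseteq L$ be steep $H$-fields with $L=\cO_j$. Every embedding
$\phi:K\to\T_n^j$ extends to an embedding $L\to\T_N^j$ for some $N$.
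\end{prop}
\begin{proof}
If $j=0$, then $L=\R$. Assume the statement for $j$, and let $L=\cO_{j+1}$ and
$\phi:K\to\T_n^{j+1}$. Equip $K$, $L$ and $\T^{j+1}$ with the valuation $v$
whose ring is $\cO_j$. They are monotone, as their nonzero elements lie in
$U_{j+1}$.

\emph{Residue fields.} Let $\dot K\subseteq\dot L$ be the ordered differential
residue fields. An element of $\dot L\setminus\R$ is, up to a real constant, the
residue of some $f\in U_j$ with $f\not\asymp1$. The residue of $f^\dagger$ is
then $\succeq1$ and has the sign of $f^\dagger$. Thus $\dot K$ and $\dot L$ are
steep $H$-fields. By induction on $i\le j$, the ring $\cO_i$ of $\dot L$ is the
image of that of $L$; in particular $\dot L=\cO_j$. The residue field of
$\T_n^{j+1}$ is $\T_n^j$. So the embedding of $\dot K$ induced by $\phi$ extends
to an embedding $\dot\phi:\dot L\to\T_m^j$ with $m\geq n$.

\emph{Graded rings.} Let $V$ and $V^*$ be the groups of initial forms of
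positive elements of $L$ and of $\T_{m+2}^{j+1}$. For $\xi=[f]$, the quotient
$\xi^\dagger=\xi'/\xi$ is the residue of $f^\dagger$. Let $W\subseteq V$ be
generated by $\dot L^{>0}$ and $[K^{>0}]$. These two subgroups meet in
$\dot K^{>0}$, so $\dot\phi$ and $\phi$ together define a homomorphism
$\iota:W\to V^*$. It satisfies
\begin{equation}\label{eq:dagger}
\iota(\xi)^\dagger=\dot\phi(\xi^\dagger).
\end{equation}
By Lemma \ref{lem:linear} the derivation has a linear right inverse
$\int:\T_m^j\to R_m^j$. Splitting off purely infinite parts shows that
$\exp R_m^j\subseteq\T_{m+2}^{j+1}$. Hence
$\iota_0(\xi)=[\exp\int\dot\phi(\xi^\dagger)]$ defines a homomorphism $V\to V^*$
which also satisfies \eqref{eq:dagger}. The quotient $\iota/\iota_0$ maps $W$
into the divisible group $\{\eta\in V^*:\eta^\dagger=0\}$, so it extends to $V$.
Thus $\iota$ extends to $V$ with \eqref{eq:dagger} preserved.

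The map $\iota$ sends forms of degree zero to forms of degree zero. By
\eqref{eq:level} and \eqref{eq:dagger}, it sends forms of negative degree to
forms of negative degree. So it identifies $v(L^\times)$ with an ordered
subgroup of the value group of $\T_{m+2}^{j+1}$. Each nonzero $\gr_\gamma L$ is
a line over $\dot L$. Therefore $\iota$ extends to an injective graded ring
homomorphism $\gr L\to\gr\T_{m+2}^{j+1}$ which preserves signs. It is
differential by \eqref{eq:dagger}.

\emph{Lifting.} Let $R=R_{m+2}^{j+1}=\R[\ell_{m+3}]((G))$, where
$G=G_{m+2}\cap U_{j+1}$. A $v$-ball in $R$ prescribes the coefficients on an
upward closed subset of $G$, so $R$ is spherically complete. Its graded pieces
are the $R_{m+2}^j[\fm]$ with $\fm\in G$, and $\fm^\dagger\in\T_{m+2}^j$ by
Lemma \ref{lem:monomials}. Conjugation by $[\fm]$ thus takes operators over
$\dot\phi(\dot L)$ to operators over $\T_{m+2}^j$. By Lemma \ref{lem:linear},
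$\iota:\gr L\to\gr R$ is admissible. The Lifting Lemma extends $\phi$ to a map
$L\to R\subseteq\T_{m+3}^{j+1}$, which preserves the order because $\iota$
preserves signs.
\end{proof}

\begin{prop}[Extension]\label{prop:extension}
Let $K\subseteq L$ be confined Hardy fields, where $K$ has depth $d$ and
contains $\ell_0,\dots,\ell_d$. Let $\phi:K\to\T_n$ be an embedding fixing
$\ell_0,\dots,\ell_d$. For all sufficiently large $D$, $\phi$ extends to an
embedding of $L(\ell_1,\dots,\ell_D)$ into some $\T_N$ which fixes
$\ell_0,\dots,\ell_D$.
\end{prop}
\begin{proof}
Adjoin $\ell_1,\dots,\ell_D$ to $K$ and $L$. By Lemma \ref{lem:addlogs} and
Remark \ref{rem:newlog}, we may then assume that both have depth $d=D$. Let
$\tau=\exp_{D+1}$. For germs and for transseries,
$(f\circ\tau)'=(\ell_0\cdots\ell_Df')\circ\tau$. So
$K\circ\tau\subseteq L\circ\tau$ are $H$-fields, and
$f\circ\tau\mapsto\phi(f)\circ\tau$ embeds $K\circ\tau$ into some $\T_m$. Every
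infinite germ in $L\circ\tau$ exceeds a positive power of $\e^x$, so
$L\circ\tau$ is steep. For large $j$ we have $L\circ\tau=\cO_j$ and
$\T_m=\T_m^j$. Apply Proposition \ref{prop:steep} and compose with $\ell_{D+1}$.
\end{proof}

\begin{thm}[Embedding]\label{thm:embedding}
A Hardy field $H\supseteq\R(x)$ embeds into $\T$ if and only if it is the union
of an increasing sequence of confined Hardy fields. The embedding can then be
chosen to fix $x$.
\end{thm}
\begin{proof}
Let $H=\bigcup H_n$ be such a union. Starting from the inclusion
$\R(x)\to\T_0$, Lemma \ref{lem:addlogs} and Proposition \ref{prop:extension}
give integers $D_0<D_1<\cdots$ and compatible embeddings
$H_n(\ell_1,\dots,\ell_{D_n})\to\T_{N_n}$. Restrict their union to $H$.

Conversely, let $\phi:H\to\T$ be an embedding and put $H_n=\phi^{-1}(\T_n)$. As
$\phi(x)\in x+\R$, this field contains $\R(x)$. Since $\T_n\subseteq\cO_{n+1}$,
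the germs in $H_n$ are bounded by $\exp_{n+2}$. Choose $g_0=x,g_1,\dots$ in
$H_n$ as in the proof of Lemma \ref{lem:addlogs}. From
$g_{k+1}'\sim g_k^\dagger$ we get $\phi(g_k)\sim\ell_k$ by induction. So the
sequence stops at some $d\le n$, and $H_n$ has depth $d$. Thus $H_n$ is
confined.
\end{proof}

\begin{cor}
Every Hardy field $H\supseteq\R(x)$ with finitely many comparability classes
embeds into $\T$.
\end{cor}
\begin{proof}
Suppose there are $r$ classes. By Fact \ref{fact:ros}, for each infinite
$f\in H$ some $\ell_k\circ f$ with $k<r$ is comparable to the germs of the
smallest class. Applying this first to $x$ and then to arbitrary $f$ shows that
$H$ is confined.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{mainthm}
Let $\cR$ be a polynomially bounded o-minimal expansion of the real field which
defines $\exp\restriction[0,1]$. There is an ordered differential field
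embedding
\[
\phi:\cH(\cR_{\exp})\longrightarrow\T
\]
which fixes $\R(x)$ and commutes with $\exp$ and $\log$. Its inverse extends to
an embedding $\psi$ of $\T$ into a Hardy field containing $\cH(\cR_{\exp})$. In
particular, if $\phi(f)=\sum_{\alpha<\gamma}c_\alpha\fm_\alpha$ with decreasing
monomials and nonzero coefficients, then
\[
f-\psi\Bigl(\sum_{\alpha<\beta}c_\alpha\fm_\alpha\Bigr)\sim c_\beta\,\psi(\fm_\beta)
\qquad\text{for all }\beta<\gamma.
\]
\end{mainthm}

\subsection{The exponential closure of a polynomially bounded structure}
Let $\K$ be the field of exponents of $\cR$. We regard $H=\cH(\cR_{\exp})$ as an
elementary extension of $\cR$, with definable closure $\dcl$ and natural
valuation $v$. We need three known results.
\begin{enumerate}
\item[(a)] Every nonzero germ in $\cH(\cR)$ is $\sim cx^r$ with $c\in\R$ and
$r\in\K$ \cite{Mil94}.
\item[(b)] If $K\supseteq\R$ is definably closed and the values $vt_i$ are
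$\K$-linearly independent over $v(K^\times)$, then $\dcl(K\cup\{t_i\}_i)$ has
value group $v(K^\times)\oplus\bigoplus_i\K\,vt_i$ \cite[Section 5]{Dri97}.
\item[(c)] Every $\emptyset$-definable function of $\cR_{\exp}$ is piecewise a
composition of $\exp$, $\log$ and $\emptyset$-definable functions of $\cR$
\cite[Theorem B]{DS00}; see also \cite[Section 1.3]{Kap22}.
\end{enumerate}
The filtration below follows the pattern of \cite{DMM97,KK03,RSS24}.

\begin{lem}\label{lem:filtration}
$H$ is the union of an increasing sequence of confined Hardy fields.
\end{lem}
\begin{proof}
Put $K_0=\cH(\cR)$ and $K_{m+1}=\dcl(K_m\cup\exp K_m)$. By the chain rule these
are Hardy fields. We show by induction that $K_m$ has depth $0$, that it is
bounded by $\exp_{m+1}$, and that
\[
\log K_m^{>0}\subseteq V_m:=K_m+\K\log x.
\]
For $m=0$ this follows from (a). Assume it for $m$. The bounded elements of
$V_m$ lie in $K_m$. Since the restricted exponential is definable, they lie in
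the $\K$-subspace $\log K_m^{>0}$. Let $(b_i)$ be a basis of a complement of
this subspace in $V_m$. Then the $v(\e^{b_i})$ are independent over
$v(K_m^\times)$, and the $\e^{b_i}$ generate $K_{m+1}$ over $K_m$. By (b), every
positive $f\in K_{m+1}$ equals $\e^bu$ with $b\in V_m$ and $u\asymp1$. Hence
$\log f\in V_{m+1}$ and $\log f\le\exp_{m+1}$. If $f$ is infinite, then
$b\succeq\log x$, so $f$ exceeds a positive power of $x$. This completes the
induction.

Another induction gives $K_m\circ\exp\subseteq K_{m+1}$. So the fields
$H_n=K_{2n}\circ\ell_n$ increase. As $H_n$ contains $\ell_0,\dots,\ell_n$, it is
a Hardy field, and it is confined. The union of the $H_n$ is closed under
$\exp$, $\log$ and the functions definable in $\cR$. By (c) it equals $H$.
\end{proof}

\subsection{Proof of the Main Theorem}
Lemma \ref{lem:filtration} and the Embedding Theorem give an embedding
$\phi_0:H\to\T$ fixing $x$. For $f\in H$, the positive transseries
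$\phi_0(\e^f)$ and $\e^{\phi_0f}$ have the same logarithmic derivative. So
\[
\phi_0(\e^f)=\e^{\phi_0f-\alpha(\phi_0f)}
\]
for an additive map $\alpha:\phi_0(H)\to\R$. Comparing constant terms shows that
$\alpha$ vanishes on bounded elements. Extend it to an additive map $\T\to\R$
which vanishes on all bounded transseries. By \cite[Theorem A]{ADH26}, for any
such map there is an automorphism $\sigma$ of the ordered differential field
$\T$ with $\sigma(x)=x$ and $\sigma(\e^g)=\e^{\alpha(g)+\sigma(g)}$ for all $g$.
Then $\phi=\sigma\circ\phi_0$ commutes with $\exp$, and hence with $\log$.

By \cite[Corollary 7.10]{AD23}, every embedding of an $H$-subfield of $\T$ into
a maximal Hardy field extends to $\T$. Applied to $\phi^{-1}$, this gives
$\psi$. The last assertion holds because $\psi$ preserves $\sim$. \qed

\begin{rem}
For $\cH(\cR)$ itself, one logarithm suffices and the restricted exponential is
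not needed. By (a), the Lifting Lemma for the derivation $x\,d/dx$ embeds the
Hardy field of any polynomially bounded o-minimal expansion of the real field
into the ring $\R[\log x]((x^{\R}))$.
\end{rem}

\section{Applications to non-embeddability results}\label{sec:appl}

\begin{lem}\label{lem:indep}
Let $\alpha_0>\alpha_1>\cdots$ be rational, and let $a_{k,i}\in\R$ be
algebraically independent over $\Q$. Then the series
$h_k=\sum_ia_{k,i}x^{\alpha_i}$ are differentially algebraically independent
over $\R(x)$.
\end{lem}
\begin{proof}
Take a relation $P(h)=0$ over $\R[x]$ of least total degree, and $k$ such that
it involves $h_k$. The operator
$\Lambda=\sum_j(\partial P/\partial Y_k^{(j)})(h)\,(d/dx)^j$ is nonzero. Extend
the $a_{k,i}$ to a transcendence basis of $\R$. For all but finitely many $i$,
the derivation $\partial/\partial a_{k,i}$ kills the real coefficients of $P$.
Applying it coefficientwise to $P(h)=0$ gives $\Lambda x^{\alpha_i}=0$. But
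$\ker\Lambda$ has finite dimension.
\end{proof}

\subsection{Truncation}
A subfield of $\T$ is \emph{truncation closed} if it contains the initial
segments of its elements. We first record a positive result. Its proof uses the
finite basis property of well partial orders in the same way as
\cite[Section 2.1]{Fre24}.

\begin{prop}\label{prop:natural}
The Main Theorem of \cite{RSS24} holds for every truncation closed generalized
quasianalytic class $\mathcal A$ containing the restricted exponential.
\end{prop}
\begin{proof}
Naturality is used in \cite{RSS24} only to prove the Splitting Lemma. Given a
series $F\in\widehat{\mathcal A}$, infinitesimal monomials $\fm_1,\dots,\fm_k$
and a monomial $\fn$, that lemma says that the subseries of $F$ over the
exponents $r$ with $\fm^r<\fn$ belongs to $\widehat{\mathcal A}$, and likewise
for $=$ and $>$. It suffices to treat $<$ and $\le$. In both cases the exponents
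form an upward closed subset of the support. As the support lies in a product of
well-ordered sets, this subset is generated by finitely many minimal elements
$s$. The operator $\pi_s$ which keeps the terms with $r\ge s$ coordinatewise
preserves $\widehat{\mathcal A}$, by truncation closedness. The required
subseries is $(1-\prod_s(1-\pi_s))F$.
\end{proof}

Recall that the structure $\R_{\an^*}$ generated by the convergent generalized
power series is o-minimal and polynomially bounded, and that its Hardy field
consists of the convergent series in $E_0=\R((x^{\R}))$ \cite{DS98}.

\begin{thm}\label{thm:notrunc}
There is a reduct $\cR$ of $\R_{\an^*}$, defining $\exp\restriction[0,1]$, such
that no embedding $\cH(\cR_{\exp})\to\T$ has truncation closed image.
\end{thm}

The proof combines generic functions in the spirit of \cite{LeG10}, the use of
derivations to detect definability as in \cite{Wil08}, and the differential
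forms of \cite{Ax71}. Fix algebraically independent numbers $c_n\in(0,2^{-n})$.
Give $\Pi=[1,2]\times[0,1]^{\mathbb N}$ the product Lebesgue measure, and for
$p=(r_p,a_0,a_1,\dots)\in\Pi$ put
\[
y_p(x)=\sum_{n\geq2}\frac{c_n}{r_p+1/n}\,x^{1/n}+\sum_{i\geq0}a_ix^{-i}
\qquad(x\geq2).
\]
These functions are definable in $\R_{\an^*}$. Call $(p_1,\dots,p_k)$
\emph{generic} if the $r_{p_l}$ are distinct and, for all $m,n\geq1$ and all
distinct $u_1,\dots,u_m>2$,
\begin{equation}\label{eq:generic}
\operatorname{trdeg}_{\Q}\bigl(y_{p_l}^{(j)}(u_i):l\le k,\ i\le m,\ j<n\bigr)\geq kmn-m.
\end{equation}

\begin{lem}\label{lem:generic}
There is an uncountable $S\subseteq\Pi$ such that every finite tuple of distinct
elements of $S$ is generic.
\end{lem}
\begin{proof}
If \eqref{eq:generic} fails, then the displayed tuple lies in an algebraic set
$V\subseteq\R^{kmn}$ over $\Q$ of dimension less than $kmn-m$. For fixed $V$,
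this happens on a Borel subset of $\Pi^k$. Fix all coordinates of the $p_l$
except the $a_i$ with $i<mn$. By Hermite interpolation, the displayed tuple is
an invertible affine function of the $kmn$ remaining coordinates, depending
analytically on $u$. So the corresponding slice of our Borel set lies in an
analytic image of the set of pairs $(u,w)$ with $w\in V$, and is null. By
Fubini's theorem, almost every $k$-tuple is generic.

Now choose $\aleph_1$ points recursively. We maintain the condition that every
finite tuple of distinct chosen points becomes generic on appending almost any
$k$-tuple, for every $k\geq0$. At a countable stage, Fubini's theorem shows that
almost every new point preserves this condition.
\end{proof}

For $S_0\subseteq S$, let $\cR(S_0)$ be the real ordered field expanded by
$\exp\restriction[0,1]$ and the $y_p$ with $p\in S_0$. We shall take
$\cR=\cR(S)$.

\begin{lem}\label{lem:derivations}
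Let $D$ be a derivation of $\R$ which kills the coefficients of the series
$y_p$, $p\in S_0$. Suppose that $D(\e^u)=\e^uDu$ for all $u$, and that
\begin{equation}\label{eq:chain}
D\bigl(y^{(j)}(u)\bigr)=y^{(j+1)}(u)\,Du
\end{equation}
for $y=y_p$ with $p\in S_0$, all $j$ and all $u\geq2$. Then $\ker D$ is
definably closed in $\cR(S_0)_{\exp}$.
\end{lem}
\begin{proof}
The structure $\cH(\R_{\an^*})$ has a spherically complete immediate elementary
extension \cite{Kap22}. By Kaplansky's uniqueness theorem \cite{Kap42}, we can
identify the underlying field of this extension with $E_0$, over the convergent
series. Let $y$ be one of the functions generating $\cR(S_0)$. It satisfies
bounds $|y^{(j)}(u)|\le C_j\max(1,u)^{1-j}$, which persist in $E_0$, as does
Taylor's formula. Hence, for $u,u+h\in E_0$ in its domain with
$h\prec\max(1,u)$,
\begin{equation}\label{eq:taylor}
y^{(j)}(u+h)=\sum_iy^{(j+i)}(u)\,h^i/i!
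\end{equation}
in the valuation topology.

Extend $D$ coefficientwise to $E_0$. Then \eqref{eq:chain} holds for real $u$ by
hypothesis, and for infinite $u=cx^\gamma$ by a termwise computation, the
exponents of $y_p$ being rational. By \eqref{eq:taylor} it holds on the whole
domain of $y$ in $E_0$. The same is then true of the derivation
$\delta=x^{-1}D$. The series $\sigma=\sum_m\delta^m/m!$ converges and defines an
automorphism of the ordered field $E_0$. By Fa\`a di Bruno's formula and
\eqref{eq:taylor},
\[
\sigma(y(u))=\sum_iy^{(i)}(u)(\sigma u-u)^i/i!=y(\sigma u).
\]
So $\sigma$ is an automorphism of an elementary extension of $\cR(S_0)$. Its
real fixed points form $\ker D$, which is therefore definably closed in
$\cR(S_0)$. As $\ker D$ is closed under $\exp$ and $\log$, the lemma follows
from (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notrunc}]
Suppose $\phi$ has truncation closed image, and write $\phi(x)=x+c$. Let $f_p$
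be the first sum in the definition of $y_p$. Comparing $y_p$ with the partial
sums of $f_p$, and using $(x+c)^{1/n}-x^{1/n}\prec1$, we find
$\phi(y_p)-f_p\prec x^{1/n}$ for all $n$. So $f_p$ is a truncation of
$\phi(y_p)$, say $f_p=\phi(z_p)$. The germ
\begin{equation}\label{eq:g}
g=(x-c)z_p'+r_pz_p
\end{equation}
has image $\sum c_nx^{1/n}$, so it does not depend on $p\in S$. We show that $g$
is differentially algebraic, contradicting Lemma \ref{lem:indep}.

Germs definable in $\R_{\an^*,\exp}$ are analytic, by their description in
\cite[Section 4]{RSS24}. As $S$ is uncountable, there are $b>c$ and a countably
infinite $S_1\subseteq S$ such that $g$ and the $z_p$, $p\in S_1$, have
definable analytic representatives on $(b,\infty)$ satisfying \eqref{eq:g}.
Choose countable sets $S_0\supseteq S_1$ and $C\subseteq\R$ such that these
functions are $C$-definable in $\cR(S_0)_{\exp}$. We include in $C$ the number
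$c$, and the $r_p$ and the coefficients of $y_p$ for $p\in S_0$. Take $s>b$
outside the definable closure of $C$, and extend it to a basis of $\R$ over $C$
for definable closure. Then $\theta=(s-c)\,\partial/\partial s$ is a derivation
of $\R$ which kills $C$ and obeys the chain rule for all $C$-definable $C^1$
functions; see \cite[Lemma 2.13]{FK21}.

The space $\Omega$ of K\"ahler differentials of $\R$ over $\Q$ is a module over
the ring $\mathcal D=\R[\theta]$ of differential operators, with
$\theta(f\,du)=\theta f\,du+f\,d(\theta u)$. Let $\Omega_0$ be the sum of its
submodules of finite dimension over $\R$. For $p\in S_0$ put
\[
\omega_{p,u,j}=d\bigl(y_p^{(j)}(u)\bigr)-y_p^{(j+1)}(u)\,du\quad(u\ge2),\qquad
\eta_u=d(\e^u)-\e^u\,du\quad(u\in\R).
\]
One computes $\theta\omega_{p,u,j}=(\theta u)\,\omega_{p,u,j+1}$ and
$\theta\eta_u=(\theta u)\,\eta_u$. Thus $\Omega_0$ contains $dC$, $ds$, all
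$\eta_u$, and the $\omega_{p,u,j}$ with $\theta u=0$. The other
$\omega_{p,u,j}$ span the submodule $F$ generated by the $\omega_{p,u,0}$ with
$\theta u\ne0$.

The module $F$ is free on these generators. Indeed, suppose there is a relation
of order $q$ involving $k$ indices $p$ and $m$ points $u$. Differentiating it
shows that the corresponding $\omega_{p,u,j}$ with $j<n$ span a space of
dimension at most $kmn-(n-q)$. By \eqref{eq:generic} this dimension is at least
$kmn-2m$, which is absurd for large $n$. In particular $F\cap\Omega_0=0$.

A linear form on $\Omega$ vanishing on $F\oplus\Omega_0$ corresponds to a
derivation which satisfies the hypotheses of Lemma \ref{lem:derivations} and
kills $C$ and $s$. It therefore kills $g(s)$ and the $z_p(s)$, $p\in S_1$. So
the differentials of these numbers lie in $F\oplus\Omega_0$. By \eqref{eq:g},
\[
d(g(s))\equiv(\theta+r_p)\,d(z_p(s))\pmod{\Omega_0}\qquad(p\in S_1).
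\]
Hence each coordinate $\sum_i\theta^ia_i\in\mathcal D$ of the $F$-component of
$d(g(s))$ lies in $(\theta+r_p)\mathcal D$. This means that
$\sum_i(-r_p)^ia_i=0$. As it holds for infinitely many values $r_p$, all $a_i$
vanish.

So $d(g(s))\in\Omega_0$, and the numbers $\theta^j(g(s))$ are algebraically
dependent over $\Q$. In other words, $g$ satisfies a nontrivial algebraic
differential equation over $\Q(c,x)$ at the point $s$. As $s$ is not
$C$-definable, the equation holds near $s$, and by analyticity on $(b,\infty)$.
\end{proof}

\subsection{Pfaffian closures}
The Pfaffian closure of $\R_{\an}$ defines $\exp$. The following result
therefore answers the second question of the introduction.

\begin{thm}\label{thm:pfaff}
There is an embedding $\cH(\R_{\an})\to\T$ which fixes $x$ and does not extend
to $\cH(\R_{\an,\exp})$.
\end{thm}
\begin{proof}
The field $H=\cH(\R_{\an})$ of convergent Puiseux series is confined and has
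depth $0$. Write $\hat f$ for the series of $f\in H$. Take algebraically
independent $a_{k,i}\in[0,1]$ and put $g_k=\sum_{i\ge0}a_{k,i}x^{-i}$ for
$k\geq1$. By Lemma \ref{lem:indep}, some set $B$ completes the $g_k$ to a
differential transcendence basis of $H$ over $\R(x)$. Let $H_n$ consist of the
elements of $H$ which are differentially algebraic over
$\R(x)\langle B,g_1,\dots,g_n\rangle$.

We construct compatible embeddings $\phi_n:H_n\to\T_{N_n}$ with
$\phi_0(f)=\hat f$ and
\[
\phi_n(g_n)=\hat g_n+\ell_n\e^{-\sqrt x}\qquad(n\ge1).
\]
The transseries which are $\prec x^{-k}$ for all $k$ form a differential ideal
$J$ in the ring of polynomially bounded transseries. Suppose $\phi_{n-1}$ is
given. It fixes $\R(x^{\Q})$ and preserves the order, so it is congruent to
$f\mapsto\hat f$ modulo $J$. The displayed formula extends it to a differential
homomorphism on $H_{n-1}\{g_n\}$ with the same property. This homomorphism is
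thus injective and order preserving. It extends to the fraction field, and then
to $H_n$ by Proposition \ref{prop:extension}.

Suppose that $\bigcup\phi_n$ extends to an embedding $\phi$ of
$\cH(\R_{\an,\exp})$. Then $\phi(\e^{-x})=c\,\e^{-x}$ for some $c>0$. The germ
$f=\sum_kg_k\e^{-kx}$ is definable in $\R_{\an,\exp}$, and for every $n$,
\[
\phi(f)-\sum_{k\le n}c^k\bigl(\hat g_k+\ell_k\e^{-\sqrt x}\bigr)\e^{-kx}\preceq\e^{-(n+1)x}.
\]
So all the monomials $\ell_n\e^{-\sqrt x-nx}$ occur in $\phi(f)$. No $\T_N$
contains them all, a contradiction.
\end{proof}

\end{document}
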